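\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\eqdef}{\overset{\mbox{\tiny{def}}}{=}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\sph}{\mathbb{S}^{n-1}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ksob}{K_n^*}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\tn}[1]{|\!|\!| #1 |\!|\!|}

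\begin{document}

\title[A Short Proof of Global Stability without Cut-off]
{A Short Proof of Global Stability for the Boltzmann Equation without Angular Cut-off}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Boltzmann equation, non cut-off, hard potentials, soft potentials, sectorial forms, hypocoercivity}

\begin{abstract}
We give a short, self-contained proof of the theorem of Gressman and Strain on the global stability of Maxwellians for the non cut-off Boltzmann equation on $\T^n\times\R^n$. It covers all $n\ge2$, $s\in(0,1)$ and $\gamma>-n$ in the original function spaces, and it includes uniqueness, positivity and the original decay rates. The main simplification is in the trilinear estimate. Translations and modulations reduce it to collisions with one particle at rest. The resulting form is sectorial, by Plancherel's theorem in the variable $\log|v|$, so the estimate is essentially a Cauchy--Schwarz inequality. No Littlewood--Paley theory or pseudodifferential calculus is used. A single commutator replaces the macroscopic equations, and one contraction on $[0,\infty)$ produces the solution.
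\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction, main theorems, and earlier work}

Global solutions of the Boltzmann equation near equilibrium were first constructed in 1974 by Ukai \cite{Ukai}, under an angular cut-off. In 2010 the cut-off was removed by Gressman and Strain \cite{GS} on the torus, and independently by Alexandre, Morimoto, Ukai, Xu and Yang \cite{AMUXY1,AMUXY2,AMUXY3} in $\R^3$. Both proofs are long, mainly because the collision operator has to be bounded sharply in an anisotropic fractional norm. This article proves the main theorems of \cite{GS} by elementary means.

We study the \emph{Boltzmann equation}
\begin{equation}\label{BoltzFULL}
\partial_tF+v\cdot\nabla_xF=\int_{\R^n}dv_*\int_{\sph}d\sigma~B(v-v_*,\sigma)\,[F_*'F'-F_*F]
\end{equation}
for $F(t,x,v)$, where $t\ge0$, $x\in\T^n$, $v\in\R^n$ and $n\ge2$. Stars and primes indicate evaluation at $v_*$ and at
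\[
v'=\frac{v+v_*}2+\frac{|v-v_*|}2\sigma,\qquad v_*'=\frac{v+v_*}2-\frac{|v-v_*|}2\sigma .
\]

\subsection*{The collision kernel}
Let $\theta$ be the angle between $\sigma$ and $v-v_*$. As in \cite{GS}, the kernel is symmetrized so that it vanishes for $\theta>\pi/2$, and
\begin{equation}\label{kernel}
B=|v-v_*|^\gamma\,b(\cos\theta),\qquad \sin^{n-2}\theta~b(\cos\theta)\approx\theta^{-1-2s}\quad(0<\theta\le\pi/2),
\end{equation}
with $s\in(0,1)$ and $\gamma>-n$. Put $\kappa\eqdef\gamma+2s$. The potential is called \emph{hard} if $\kappa\ge0$ and \emph{soft} if $\kappa<0$.

Let $\mu=(2\pi)^{-n/2}e^{-|v|^2/2}$ and $M=\sqrt\mu$. We look for solutions $F=\mu+Mf$ whose initial perturbation $f_0$ satisfies
\begin{equation}\label{conservation}
\int_{\T^n\times\R^n}dx\,dv~(1,v,|v|^2)\,Mf_0=0 .
\end{equation}
The energy space $\cH_\ell$ and the dissipation space $\cN_\ell$ are those of \cite{GS}, and are recalled in Section \ref{sec:spaces}. They involve a weight of order $\ell$ and $K$ derivatives, at most $V$ of which are in $v$. Let $\ksob=\lfloor\frac n2+1\rfloor$.

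\begin{theorem}[Hard potentials]\label{thm:hard}
Assume \eqref{kernel} with $\kappa\ge0$. Let $K\ge\ksob$, $0\le V\le K$ and $\ell\ge0$. There are $\eta_0,c>0$ with the following property. If $f_0\in\cH_\ell$ satisfies \eqref{conservation} and $\|f_0\|_{\cH_0}\le\eta_0$, then \eqref{BoltzFULL} has exactly one solution $F=\mu+Mf$ with $f(0)=f_0$ and
\begin{equation}\label{class}
f\in L^\infty([0,\infty);\cH_\ell)\cap L^2((0,\infty);\cN_\ell).
\end{equation}
It is continuous in $t$ with values in $\cH_\ell$, and
\[
\|f(t)\|_{\cH_\ell}\lesssim e^{-ct}\|f_0\|_{\cH_\ell}.
\]
If $\mu+Mf_0\ge0$, then $F\ge0$.
\end{theorem}

\begin{theorem}[Soft potentials]\label{thm:soft}
Assume \eqref{kernel} with $\kappa<0$. Let $V=K\ge2\ksob$ and $\ell\ge0$. The existence, uniqueness, continuity and positivity assertions of Theorem \ref{thm:hard} remain true. If moreover $m\ge0$, $f_0\in\cH_{\ell+m}$, and $\eta_0$ is small enough depending also on $m$, then
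\[
\|f(t)\|_{\cH_\ell}\le C_m(1+t)^{-m}\|f_0\|_{\cH_{\ell+m}}.
\]
\end{theorem}

These statements contain Theorems 1.1 and 1.2 of \cite{GS}, where smallness is assumed in the stronger norms $\cH_\ell$ and $\cH_{\ell+m}$. A solution means a function in the class \eqref{class} that satisfies \eqref{Boltz} below in the sense of distributions. In \cite{GS} the solutions in this class are called strong for hard potentials and classical for soft potentials.

\subsection{Function spaces}\label{sec:spaces}
Single bars denote norms in $v$, and double bars denote their $L^2(\T^n_x)$ norms. The corresponding $L^2$ pairings are $\ang{\cdot,\cdot}$ and $(\cdot,\cdot)$. With $\ang v=(1+|v|^2)^{1/2}$ and $p\in\R$, the space $L^2_p$ has norm $|f|_p\eqdef|\ang v^pf|_{L^2}$. The metric introduced in \cite{GS} is
\[
d(v,z)\eqdef\sqrt{|v-z|^2+\tfrac14(|v|^2-|z|^2)^2}.
\]
It is convenient to name the density of the associated norm:
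\begin{equation}\label{normdef}
\begin{gathered}
\cD f(v)\eqdef|f(v)|^2+\ang v\int_{d(v,z)\le1}dz~\frac{|f(z)-f(v)|^2}{d(v,z)^{n+2s}},\\
|f|_{N_p}^2\eqdef\int_{\R^n}dv~\ang v^{2p+\kappa}\,\cD f(v).
\end{gathered}
\end{equation}
The Hilbert space $N_0$ is the space $N^{s,\gamma}$ of \cite{GS}. We write $N_p^*$ for the dual of $N_{-p}$ under $\ang{\cdot,\cdot}$, so that
\begin{equation}\label{trivialEmb}
|f|_{p+\kappa/2}\le|f|_{N_p},\qquad |f|_{N_p^*}\le|f|_{p-\kappa/2}.
\end{equation}

Let $\lambda=1$ for hard potentials and $\lambda=-\kappa$ for soft ones; the weight $w$ of \cite{GS} is $\ang v^\lambda$. Write $\partial^\alpha_\beta=\partial_x^\alpha\partial_v^\beta$, and set
\[
\cM\eqdef\{(\alpha,\beta):|\alpha|+|\beta|\le K,\ |\beta|\le V\},\qquad p_\beta\eqdef\lambda(\ell-|\beta|).
\]
For $\ell\in\R$ we define
\begin{gather*}
\|f\|_{\cH_\ell}^2\eqdef\sum_{\cM}\|\partial^\alpha_\beta f\|_{p_\beta}^2,\qquad
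\|f\|_{\cN_\ell}^2\eqdef\sum_{\cM}\|\partial^\alpha_\beta f\|_{N_{p_\beta}}^2,\\
\|f\|_{\cN^*_\ell}^2\eqdef\sum_{\cM}\|\partial^\alpha_\beta f\|_{N^*_{p_\beta}}^2 .
\end{gather*}
In the notation of \cite{GS}, the pair $(\cH_\ell,\cN_\ell)$ is $(H^{K;V}_\ell,N^{s,\gamma}_{\ell,K;V})$ in the hard case and $(H^K_\ell,N^{s,\gamma}_{\ell,K})$ in the soft case.

\subsection{Historical discussion}
Gressman and Strain \cite{GS,GS2} bound the trilinear form by a triple dyadic sum. This requires a Littlewood--Paley theory on a paraboloid, a dual representation of the operator, and size and cancellation estimates for each piece. The works \cite{AMUXY1,AMUXY2} use an equivalent norm built from the collision integral, together with estimates in isotropic Sobolev spaces and commutator estimates.

Other routes to sharp bounds were found later. Alexandre, H\'erau and Li \cite{AHL} treat the linearized operator by symbolic calculus. He \cite{He} combines dyadic decompositions in velocity and frequency with a splitting of each collision into a spherical and a radial displacement. That splitting is the closest antecedent of Lemma \ref{lem:sector} below. Imbert and Silvestre \cite{IS1} prove $H^s$ bounds for general non-symmetric kernels, and in \cite{IS2} they recover the anisotropy by a change of variables.

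The nonlinear theory has also been shortened. Duan, Liu, Sakamoto and Strain \cite{DLSS} work in the Wiener algebra in $x$, taking the trilinear and coercive estimates as known. Silvestre and Snelson \cite{SS} give a quick proof of global existence in weighted $L^\infty$ spaces for $n=3$ and $0\le\kappa\le2$. It relies on the conditional regularity theory of \cite{IS2} and on the Desvillettes--Villani convergence theorem, and it does not address uniqueness.

The proof below uses no estimate from any of these works. Its outside ingredients are the classical collisional changes of variables, the Sobolev, Hardy and Rellich theorems, and basic functional analysis. The ideas that it borrows are identified in Section \ref{sec:overview}.

\section{Notation, reformulation, and the main estimates}

We write $A\lesssim A'$ if $A\le CA'$, where $C$ depends only on the kernel and on fixed indices such as $p,m,K,\ell$. We write $A\approx A'$ if $A\lesssim A'\lesssim A$. An integral $\int$ with no differential is taken with respect to $dv\,dv_*\,d\sigma$. The \emph{pre-post change of variables} exchanges $(v,v_*)$ with $(v',v_*')$ and preserves this measure, $\theta$ and $|v-v_*|$. We fix $\chi\in C_c^\infty(\R^n)$ with $0\le\chi\le1$ and $\chi=1$ on the unit ball. The Schwartz class is $\cS$, and $B_R=\{|v|\le R\}$.

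\subsection{Reformulation}
Let $b_\eps=b\,\ind_{\theta>\eps}$ and $B_\eps=B\,\ind_{\theta>\eps}$. For $\psi,f\in\cS$ define
\begin{equation}\label{gammaDef}
\ang{\Gamma_\psi(g,h),f}\eqdef\lim_{\eps\to0}\int B_\eps\,g_*h\,(\psi_*'f'-\psi_*f).
\end{equation}
This makes sense whenever $g,h\in L^2_{-m}$ for some $m$. Indeed, by Taylor's formula on $\sph$ and conservation of energy, the mean of $\psi_*'f'-\psi_*f$ over the $\sigma$ with a given $\theta$ is $O(\theta^2\ang v^{-J}\ang{v_*}^{-J})$ for every $J$. Since $|\cdot|^\gamma$ is locally integrable, Young's inequality and dominated convergence apply. Thus $\Gamma_\psi(g,h)$ is a tempered distribution that depends continuously on $(\psi,g,h)$.

The definition commutes with simultaneous translation of $\psi$, $g$ and $h$. Hence
\begin{equation}\label{leibniz}
\partial_{v_i}\Gamma_\psi(g,h)=\Gamma_{\partial_{v_i}\psi}(g,h)+\Gamma_\psi(\partial_{v_i}g,h)+\Gamma_\psi(g,\partial_{v_i}h)
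\end{equation}
when the derivatives of $g$ and $h$ also lie in some $L^2_{-m}$.

Put $\Gamma\eqdef\Gamma_M$ and $Lf\eqdef-\Gamma(M,f)-\Gamma(f,M)$. Since $\Gamma(M,M)=0$, equation \eqref{BoltzFULL} becomes
\begin{equation}\label{Boltz}
\partial_tf+v\cdot\nabla_xf=\Gamma(M+f,M+f)=-Lf+\Gamma(f,f).
\end{equation}
Let $\bP$ be the orthogonal projection of $L^2(\R^n)$ onto the span of $M$, $v_iM$ and $|v|^2M$. It extends to tempered distributions. The pre-post change of variables and the exchange of $v$ with $v_*$, applied for $\eps>0$, give the usual identities. Namely, $L$ is symmetric, $\bP\Gamma(g,g)=0$, $\bP L=L\bP=0$, and
\begin{equation}\label{Lform}
\ang{Lf,f}=\frac14\int B\mu\mu_*(\varphi'+\varphi_*'-\varphi-\varphi_*)^2,\qquad f=M\varphi\in\cS .
\end{equation}

\subsection{Main estimates for the hard and soft potentials}
All the upper bounds that we need are contained in one statement.

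\begin{theorem}[Trilinear estimate]\label{thm:tri}
Let $p\in\R$ and $m,j\ge0$, and let $\psi$ range over a bounded subset of $\cS$. For hard potentials,
\begin{equation}\label{triA}
|\Gamma_\psi(g,h)|_{N_p^*}\lesssim|g|_{-m}\,|h|_{N_{p+m}}.
\end{equation}
For both hard and soft potentials,
\begin{align}
|\Gamma_\psi(g,h)|_{N_p^*}&\lesssim\big(|g|_{-m}+|\ang v^{-j}g|_{L^\infty}\big)\,|h|_{N_{p+m}},\label{triB}\\
|\Gamma_\psi(g,h)|_{N_p^*}&\lesssim|g|_{-m}\Big(|h|_{N_{p+m}}+\sum_{|\beta|\le\ksob}|\partial_\beta h|_{N_{-j}}\Big).\label{triC}
\end{align}
In each case, if the right side is finite, then \eqref{gammaDef} holds for every $f\in N_{-p}$.
\end{theorem}

Take $g=\phi\in\cS$ in \eqref{triB} and $h=\phi$ in \eqref{triC}. For every $m\ge0$, and uniformly for $\phi,\psi$ in bounded subsets of $\cS$, we get
\begin{equation}\label{linUpper}
|\Gamma_\psi(\phi,f)|_{N_p^*}\lesssim|f|_{N_p},\qquad|\Gamma_\psi(f,\phi)|_{N_p^*}\lesssim|f|_{-m}.
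\end{equation}
In particular $L:N_p\to N_p^*$ is bounded.

\begin{theorem}[Coercive inequalities]\label{thm:coer}
For each $p\in\R$ there are $c,C,R>0$ such that, for real $f\in N_p$,
\begin{align}
-\ang{\Gamma(M,f),\ang v^{2p}f}&\ge c|f|_{N_p}^2-C|f|_{L^2(B_R)}^2,\label{garding0}\\
\ang{Lf,\ang v^{2p}f}&\ge c|f|_{N_p}^2-C|f|_{L^2(B_R)}^2.\label{garding}
\end{align}
Moreover, for real $f\in N_0$,
\begin{equation}\label{gap}
\ang{Lf,f}\approx|(\bI-\bP)f|_{N_0}^2 .
\end{equation}
\end{theorem}

The equivalence \eqref{gap} is the sharp linear estimate of \cite{GS}.

\subsection{Overview of the proof}\label{sec:overview}
The norm \eqref{normdef} and the plan of proving a trilinear and a coercive estimate in it are due to \cite{GS}, building on Guo's energy method \cite{Guo}.

\subsection*{The upper bound}
Freeze $v_*=a$. For $|v-v'|\le1$, expand $\psi(v_*')=\psi(a+v-v')$ in plane waves in $v-v'$. Each wave can be absorbed into $h$ and $f$, and what remains is the form describing collisions with one particle of velocity $a$. At a fixed angle, this form is given by a self-adjoint spherical mean composed with a dilation. It follows that its imaginary part is controlled by its real part. Such sectorial forms satisfy the Cauchy--Schwarz inequality up to a constant \cite{Kato}, so only a non-negative Dirichlet form has to be estimated. For this we average over a third point, as is done for general kernels in \cite{IS1}.

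The use of dilation and rotation symmetry goes back to Bobylev's theory of Maxwell molecules \cite{Bobylev}. We have not seen the reduction to a single sectorial form elsewhere.

\subsection*{The coercive inequality}
As in \cite{GS}, the Carleman kernel is bounded below on a restricted set of pairs. Any two nearby points can be joined by two such pairs, so the triangle inequality replaces the Fourier redistribution of \cite{GS}. Arguments of this kind appear in \cite{GS2,IS1,CS}. The gain of weight comes from the term $(M_*'-M_*)^2$, as in \cite{AMUXY1}, together with the cancellation identity of \cite{ADVW}.

\subsection*{The space-time estimates}
We control $\bP f$ through $[\nabla_v,v\cdot\nabla_x]=\nabla_x$, the commutator behind hypocoercivity \cite{MN,VillaniH}. Compressing $\nabla_v$ to finitely many Hermite functions gives an explicit compensating function in the sense of Kawashima \cite{Kawashima}. Projected commutators are also suggested in \cite{CDHMMS}. The solution is then a fixed point in a time-integrated norm, as for instance in \cite{CC}. Positivity follows by testing against the negative part (compare \cite{AMUXY3}), using the same inequality that gives uniqueness.

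\subsection{Outline of the article}
Section \ref{sec:geom} collects elementary geometric facts. Theorem \ref{thm:tri} is proved in Section \ref{sec:upper} and Theorem \ref{thm:coer} in Section \ref{sec:coer}. Section \ref{sec:global} deduces Theorems \ref{thm:hard} and \ref{thm:soft}.

\section{The geometry of collisions and of the anisotropic norm}\label{sec:geom}

\subsection{Collisions}
Let $k=(v-v_*)/|v-v_*|$ and write $\sigma=\cos\theta\,k+\sin\theta\,\omega$, where $\omega\perp k$ is a unit vector. Then $b\,d\sigma=\mathfrak b(\theta)\,d\theta\,d\omega$, where $d\omega$ is the uniform probability measure and $\mathfrak b(\theta)\approx\theta^{-1-2s}$ on $(0,\pi/2]$. With $c_\theta\eqdef\cos\frac\theta2$ we have
\begin{equation}\label{geometry}
\begin{gathered}
v'-v_*=c_\theta|v-v_*|\,k',\qquad k'=\cos\tfrac\theta2\,k+\sin\tfrac\theta2\,\omega,\\
|v-v'|=|v-v_*|\sin\tfrac\theta2=|v'-v_*|\tan\tfrac\theta2 .
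\end{gathered}
\end{equation}
Let $R_\theta\varphi(k)\eqdef\int d\omega\,\varphi(k')$. If $k$ is uniformly distributed, the law of $(k,k')$ is the $O(n)$-invariant probability measure on pairs at angle $\theta/2$, which is symmetric. So $R_\theta$ is a self-adjoint contraction on $L^2(\sph)$, and it preserves integrals. Polar coordinates about $v_*$ then give, for fixed $v_*$ and $\theta$,
\begin{equation}\label{cov}
\int_{\R^n}dv\int d\omega~G(v')=c_\theta^{-n}\int_{\R^n}dv~G(v).
\end{equation}

We will also use Carleman's classical change of variables; see for example \cite[Appendix]{Silvestre}. With $v'=v+y$, $v_*'=v+u$ and $v_*=v+y+u$, it states that for fixed $v$ and $G\ge0$,
\begin{equation}\label{carleman}
\int_{\R^n}dv_*\int_{\sph}d\sigma~G=2^{n-1}\int_{\R^n}\frac{dy}{|y|}\int_{y^\perp}du~\frac{G}{(|y|^2+|u|^2)^{(n-2)/2}}.
\end{equation}
In these variables $\tan\frac\theta2=|y|/|u|$. Finally, direct integration shows that, for $q>-n$ and $J$ large,
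\begin{equation}\label{basicInt}
\int_{\sph}d\sigma~B\min\{1,|v-v'|^2\}\lesssim|v-v_*|^\kappa,\qquad
\int_{\R^n}da~\frac{|v-a|^q}{\ang a^{J}}\lesssim\ang v^q .
\end{equation}

\subsection{The spaces $N_p$}
For $|y|\le1$ we have $d(v,v+y)\approx|y|+|v\cdot y|$ and $\ang{v+y}\approx\ang v$. Therefore the ball $U(v,r)\eqdef\{z:d(v,z)\le r\}$ has measure
\begin{equation}\label{volume}
|U(v,r)|\approx r^n/\ang v,\qquad0<r\le1 .
\end{equation}

\begin{lemma}\label{lem:N}
Let $p,q\in\R$.
\begin{enumerate}
\item[(i)] If $|\zeta|+|\nabla\zeta|\le A\ang v^q$, then $\cD(\zeta f)\lesssim A^2\ang v^{2q}\cD f$. In particular $|\ang v^qf|_{N_p}\approx|f|_{N_{p+q}}$.
\item[(ii)] For fixed $r\in(0,1)$, replacing $d\le1$ by $d\le r$ in \eqref{normdef} gives an equivalent norm. Translations of length at most $1$ are uniformly bounded on $N_p$ and on $N_p^*$.
\item[(iii)] There is $q_0$ such that $|f|_{N_{-q_0}}\lesssim|f|_{H^s(\R^n)}\lesssim|f|_{N_{q_0}}$.
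\item[(iv)] In both $N_p$ and $N_p^*$, the space $C_c^\infty$ is dense and $\chi(\delta v)f\to f$ as $\delta\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $d(v,z)\le1$,
\[
|(\zeta f)(z)-(\zeta f)(v)|\lesssim A\ang v^q\big(|f(z)-f(v)|+d(v,z)|f(v)|\big),
\]
and $\ang v\int_{d\le1}dz~d^{2-n-2s}\lesssim1$ by \eqref{volume}.

(ii) By \eqref{volume}, the pairs with $r<d\le1$ contribute $O(|f|_{p+\kappa/2}^2)$. A translation of length at most $1$ changes $d$ by a factor of at most $2$, so the case $r=1/2$ gives the bound on $N_p$. The bound on $N_p^*$ follows by duality.

(iii) Recall that $|f|_{H^s}^2\approx|f|_0^2+\iint_{|v-z|\le1}dv\,dz\,|f(z)-f(v)|^2|v-z|^{-n-2s}$. On this region $|v-z|\le d\lesssim\ang v|v-z|$. The first inequality gives the left estimate. The second gives the right one, because the pairs with $d>1$ contribute at most a weighted $L^2$ norm.

(iv) By (i), $\cD(f-\chi(\delta\cdot)f)\lesssim\ind_{|v|\ge1/\delta-1}\cD f$, so $\chi(\delta v)f\to f$ in $N_p$. For functions supported in a fixed ball the $N_p$ and $H^s$ norms are equivalent, so we may then mollify. By reflexivity, a functional on $N_p^*$ that annihilates $C_c^\infty$ is an element of $N_{-p}$, and hence is zero. So $C_c^\infty$ is dense in $N_p^*$ too. The cut-offs converge there because they are uniformly bounded, by (i).
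\end{proof}

\section{Upper bounds for the trilinear form}\label{sec:upper}

In this section functions may be complex valued, and constants are independent of $\eps$ unless marked otherwise.

\subsection{Collisions with a single particle}
Fix $v_*=a$, so that $v'$ is a function of $(v,\sigma)$, and set
\[
\cE_a(f)\eqdef|f|_0^2+\int_{\R^n}dv\int_{\sph}d\sigma~b\,|f'-f|^2 .
\]
The next lemma is the key step of the paper.

\begin{lemma}[Sector inequality]\label{lem:sector}
For $h,f\in L^2(\R^n)$,
\[
\Big|\int_{\R^n}dv\int_{\sph}d\sigma~b_\eps\,h\,(f'-f)\Big|\lesssim\cE_a(h)^{1/2}\,\cE_a(f)^{1/2}.
\]
\end{lemma}

\begin{proof}
By translation we may take $a=0$. By complex polarization it suffices to treat $h=\bar f$. Define
\[
z_\theta\eqdef\int_{\R^n}dv\int d\omega~\bar f\,\big(f-c_\theta^{n/2}f'\big).
\]
We have $c_\theta^{n/2}=1+O(\theta^2)$ and $\int d\theta\,\theta^2\mathfrak b<\infty$. So by \eqref{cov} the integral to be estimated equals $-\int_\eps^{\pi/2}d\theta\,\mathfrak b\,z_\theta+O(|f|_0^2)$. Again by \eqref{cov},
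\[
\operatorname{Re}z_\theta=\frac12\int_{\R^n}dv\int d\omega~|c_\theta^{n/2}f'-f|^2,
\qquad\text{so}\qquad
\int_0^{\pi/2}d\theta~\mathfrak b\operatorname{Re}z_\theta\lesssim\cE_0(f).
\]

It remains to control the imaginary part. Let $\hat f(\xi,k)$ be the unitary Fourier transform in $t\in\R$ of $e^{nt/2}f(e^tk)$. The measure $d\nu=|\hat f(\xi,\cdot)|_{L^2(\sph)}^2\,d\xi$ on $\R$ has total mass $|f|_0^2$. Put $l=-\log c_\theta$. By \eqref{geometry}, the operator $f\mapsto c_\theta^{n/2}\int d\omega\,f'$ acts on $e^{nt/2}f(e^tk)$ as $R_\theta$ in $k$ and as translation by $l$ in $t$. Plancherel's theorem gives
\[
z_\theta=\int_\R d\nu(\xi)\,\big(1-e^{-i\xi l}r_\theta(\xi)\big),
\]
where $r_\theta(\xi)$ is the Rayleigh quotient of $R_\theta$ at $\hat f(\xi,\cdot)$. Since $R_\theta$ is a self-adjoint contraction, $r_\theta(\xi)$ is real and lies in $[-1,1]$. Hence
\[
|\operatorname{Im}z_\theta|\le\int d\nu\,|\sin\xi l|,\qquad
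\operatorname{Re}z_\theta\ge\int d\nu\,(1-|\cos\xi l|)\ge\frac12\int d\nu\,\sin^2\xi l .
\]
Now $l\approx\theta^2$ and $dl/d\theta\approx\theta$, so $\mathfrak b\,d\theta\approx l^{-1-s}dl$ on $0<l\le l_0\eqdef\frac12\log2$. Because $0<s<1$, scaling shows that
\[
\int_0^{l_0}dl~\frac{|\sin\xi l|}{l^{1+s}}\lesssim|\xi|^s\lesssim1+\int_0^{l_0}dl~\frac{\sin^2\xi l}{l^{1+s}} .
\]
Thus $\int d\theta\,\mathfrak b\,|\operatorname{Im}z_\theta|\lesssim|f|_0^2+\int d\theta\,\mathfrak b\operatorname{Re}z_\theta\lesssim\cE_0(f)$.
\end{proof}

Next we insert the kinetic factor and the weights. Define
\begin{align*}
q_a(h,f)&\eqdef\int_{\R^n}dv\int_{\sph}d\sigma~|v-a|^\gamma\,b_\eps\,h\,(f'-f),\\
[f]_{a,p}^2&\eqdef\int_{\R^n}dv~\ang v^{2p}\big(|v-a|^\gamma|f|^2+|v-a|^\kappa\,\cD f\big).
\end{align*}

\begin{proposition}\label{prop:frozen}
For each $p\in\R$ there is $C$ such that
\[
|q_a(h,f)|\lesssim\ang a^C\,[h]_{a,p}\,[f]_{a,-p}.
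\]
\end{proposition}

\begin{proof}
Let $\rho_\pm(v)=|v-a|^{\gamma/2}\ang{v-a}^{\pm p}$. Since $|v'-a|=c_\theta|v-a|$, we have $\rho_\pm/\rho_\pm'=1+O(\theta^2)$. So for either weight $\rho$,
\begin{equation}\label{commute}
\rho\,(f'-f)=(\rho f)'-\rho f+O(\theta^2)\,(\rho f)' .
\end{equation}
As $\rho_+\rho_-=|v-a|^\gamma$, Lemma \ref{lem:sector} and \eqref{cov} yield
\[
|q_a(h,f)|\lesssim\cE_a(\rho_+h)^{1/2}\,\cE_a(\rho_-f)^{1/2}.
\]
Use \eqref{commute} once more, together with $\ang{v-a}^{\pm p}\lesssim\ang a^{|p|}\ang v^{\pm p}$. It then suffices to prove
\begin{equation}\label{dirichletUpper}
\int_{\R^n}dv\int_{\sph}d\sigma~b\,\rho^2|f'-f|^2\lesssim\ang a^{2s}\int_{\R^n}dv~\rho^2|v-a|^{2s}\,\cD f .
\end{equation}

Define
\[
\Omega(v,r)\eqdef\frac{\ang v}{r^n}\int_{U(v,r)}dz~|f(z)-f(v)|^2\quad(0<r\le1),
\]
and $\Omega(v,r)\eqdef|f(v)|^2$ for $r>1$. By Fubini's theorem,
\begin{equation}\label{omegaInt}
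\int_0^\infty dr~r^{-1-2s}\,\Omega(v,r)\lesssim\cD f(v).
\end{equation}
We claim that
\begin{equation}\label{thirdPoint}
|f'-f|^2\lesssim\Omega(v,r)+\Omega(v',r),\qquad r=4\ang a|v-v'| .
\end{equation}
This is clear if $r>1$. Suppose $r\le1$. By \eqref{geometry}, $|v|^2-|v'|^2=|v-v'|^2+2a\cdot(v-v')$, and so $d(v,v')\le(\frac32+|a|)|v-v'|\le r/2$. Thus $U(v,r/2)\subset U(v,r)\cap U(v',r)$. Average the inequality $|f'-f|^2\le2|f(z)-f|^2+2|f(z)-f'|^2$ over $z\in U(v,r/2)$ and use \eqref{volume} to get \eqref{thirdPoint}.

Insert \eqref{thirdPoint} into the left side of \eqref{dirichletUpper}. In the first term $r=4\ang a|v-a|\sin\frac\theta2$. In the second $r=4\ang a|v'-a|\tan\frac\theta2$ and $\rho\approx\rho'$, so \eqref{cov} lets us replace $v'$ by $v$. In both terms we then change variables from $\theta$ to $r$, with
\[
\mathfrak b\,d\theta\approx(\ang a|v-a|)^{2s}\,r^{-1-2s}\,dr .
\]
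Now \eqref{omegaInt} gives \eqref{dirichletUpper}.
\end{proof}

\subsection{Reduction to a single particle}

\begin{proposition}\label{prop:master}
For $p\in\R$ and $m,J\ge0$, uniformly for $\psi$ in bounded subsets of $\cS$,
\begin{multline*}
\Big|\int B_\eps\,g_*h\,(\psi_*'f'-\psi_*f)\Big|\\
\lesssim\bigg(|g|_{-m}|h|_{N_{p+m}}+\Big(\int_{\R^n}da~\ang a^{-J}|g(a)|^2\,[h]_{a,p}^2\Big)^{1/2}\bigg)|f|_{N_{-p}} .
\end{multline*}
\end{proposition}

\begin{proof}
Write $e_\xi(v)=e^{i\xi\cdot v}$. Since $\chi(y)\psi(a+y)$ is a Schwartz function of $(a,y)$,
\[
\chi(y)\psi(a+y)=\int_{\R^n}d\xi~\Psi(a,\xi)\,e_\xi(y),\qquad\Psi\in\cS(\R^{2n}).
\]
Take $a=v_*$, so that $v_*'=a+v-v'$. Evaluating at $y=v-v'$ and at $y=0$ gives
\[
\chi(v-v')\psi_*'f'-\psi_*f=\int_{\R^n}d\xi~\Psi(a,\xi)\,e_\xi(v)\big((e_{-\xi}f)'-e_{-\xi}f\big).
\]
Hence the integral in the proposition equals $T_1+T_2$, where
\begin{align*}
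T_1&=\int_{\R^n}da\int_{\R^n}d\xi~g(a)\,\Psi(a,\xi)\,q_a(e_\xi h,e_{-\xi}f),\\
T_2&=\int B_\eps\,(1-\chi(v-v'))\,\psi_*'\,g_*hf' .
\end{align*}
By \eqref{cov}, $\iint dv\,d\sigma\,B_\eps|h|(|f|+|f'|)\le C_\eps\ang a^C[h]_{a,p}[f]_{a,-p}$. The bounds below therefore also show that, for fixed $\eps$, all these integrals converge absolutely.

By Lemma \ref{lem:N}(i), $[e_{\pm\xi}f]_{a,p}\lesssim\ang\xi[f]_{a,p}$. We may assume that $J$ is large. Proposition \ref{prop:frozen} and the decay of $\Psi$ give
\[
|T_1|\lesssim\int_{\R^n}da~\ang a^{-J}|g(a)|\,[h]_{a,p}\,[f]_{a,-p}.
\]
Since $\kappa>\gamma>-n$, the second bound in \eqref{basicInt} shows that, for every $q\in\R$,
\begin{equation}\label{average}
\int_{\R^n}da~\ang a^{-J}\,[f]_{a,q}^2\lesssim|f|_{N_q}^2 .
\end{equation}
The Cauchy--Schwarz inequality in $a$ now gives the required bound for $T_1$.

In $T_2$ we have $|v-v'|\ge1$. Let $\widetilde B=\ang{v-v_*}^{-\kappa}B\,\ind_{|v-v'|\ge1}$. This kernel is invariant under the pre-post change of variables. It vanishes for $|v-v_*|<1$, so $\int d\sigma\,\widetilde B\lesssim1$ by \eqref{basicInt}. Because $\theta\le\pi/2$,
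\[
|v'-v_*'|=|v-v_*|\approx|v-v_*'| .
\]
Thus $\ang v$, $\ang{v'}$ and $\ang{v-v_*}$ are comparable up to powers of $\ang{v_*'}$, and $\ang{v_*}\lesssim\ang v\ang{v_*'}$. The decay of $\psi$ absorbs all powers of $\ang{v_*'}$, so
\[
\ang{v-v_*}^\kappa|\psi_*'|\lesssim\ang{v_*}^{-m}\ang v^{p+m+\kappa/2}\cdot\ang{v_*'}^{-n}\ang{v'}^{-p+\kappa/2}.
\]
By Cauchy--Schwarz, with the pre-post change of variables in the second factor,
\begin{align*}
|T_2|^2&\lesssim\int\widetilde B\,\ang{v_*}^{-2m}|g_*|^2\ang v^{2p+2m+\kappa}|h|^2\cdot\int\widetilde B\,\ang{v_*}^{-2n}\ang v^{-2p+\kappa}|f|^2\\
&\lesssim|g|_{-m}^2\,|h|_{N_{p+m}}^2\,|f|_{N_{-p}}^2 .\qedhere
\end{align*}
\end{proof}

\subsection{The hard and soft potentials}

\begin{proof}[Proof of Theorem \ref{thm:tri}]
It suffices to bound the integral over $a$ in Proposition \ref{prop:master}. The truncated functionals are then bounded on $N_{-p}$ uniformly in $\eps$. They converge on the dense subspace $\cS$, and hence on all of $N_{-p}$.

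Estimate \eqref{triB} follows at once from \eqref{average}. For the other two, we use $|v-a|^\gamma\le|v-a|^\kappa\lesssim\ang a^{|\kappa|}\ang v^\kappa$ on $|v-a|\ge1$ to obtain
\[
[h]_{a,p}^2\lesssim\ang a^C\big(|h|_{N_p}^2+I_a\big),\qquad
I_a\eqdef\int_{|v-a|\le1}dv~\big(|v-a|^\gamma|h|^2+|v-a|^\kappa\,\cD h\big).
\]
Powers of $\ang a$ are harmless, since $J$ is arbitrary. Let $u=\ang v^{-q}h$ with $q$ large.

If $\kappa\ge0$, then $|v-a|^\kappa\le1$ and $|v-a|^\gamma\le|v-a|^{-2s}$ in $I_a$. Since $2s<n$, Hardy's inequality \cite{Herbst} gives $\int dv\,|v-a|^{-2s}|u|^2\lesssim|u|_{H^s}^2$. With Lemma \ref{lem:N}(i), (iii) we get $I_a\lesssim\ang a^C|h|_{N_p}^2$. This proves \eqref{triA}.

For general $\kappa$, we use Sobolev's embedding $H^{\ksob+s}\subset C^{s'}$, which holds for some $s'\in(s,1)$ because $\ksob>n/2$. Since $d(v,z)\ge|v-z|$, it gives $\cD u(v)\lesssim\ang v|u|_{H^{\ksob+s}}^2$. By Lemma \ref{lem:N}(i), (iii), and since $\gamma>-n$,
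\[
I_a\lesssim\sup_{|v-a|\le1}\cD h(v)\lesssim\ang a^C|u|_{H^{\ksob+s}}^2\lesssim\ang a^C\sum_{|\beta|\le\ksob}|\partial_\beta h|_{N_{-j}}^2 .
\]
This proves \eqref{triC}.
\end{proof}

\begin{lemma}[Trilinear estimate with derivatives]\label{lem:nonlin}
Let $K,V$ be as in Theorem \ref{thm:hard} or Theorem \ref{thm:soft}, and let $\ell\ge0$. Then
\[
\|\Gamma(g,h)\|_{\cN_\ell^*}\lesssim\|g\|_{\cH_0}\,\|h\|_{\cN_\ell}.
\]
\end{lemma}

\begin{proof}
Let $G,H$ be functions on $\T^n$ with values in Hilbert spaces, and let $k_1,k_2\ge0$ be integers with $k_1+k_2\ge\ksob$. The inequalities of H\"older and Sobolev give
\begin{equation}\label{product}
\big\|\,|G|\,|H|\,\big\|_{L^2_x}\lesssim\|G\|_{H_x^{k_1}}\|H\|_{H_x^{k_2}} .
\end{equation}
Let $(\alpha,\beta)\in\cM$. By \eqref{leibniz}, $\partial^\alpha_\beta\Gamma(g,h)$ is a linear combination of terms $\Gamma_\psi(G,H)$ with $\psi\in\cS$ and
\[
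G=\partial^{\alpha_1}_{\beta_1}g,\qquad H=\partial^{\alpha_2}_{\beta_2}h,\qquad\alpha_1+\alpha_2=\alpha,\qquad\beta_1+\beta_2\le\beta .
\]
We apply Theorem \ref{thm:tri} with $p=p_\beta$, $m=\lambda|\beta_1|$ and $j=\lambda K$. Then $p+m\le p_{\beta_2}$, and $-j$ is at most every weight exponent occurring in $\cH_0$ or $\cN_\ell$. The numbers $k_i=K-|\alpha_i|-|\beta_i|$ of unused derivatives satisfy $k_1+k_2\ge K$.

For hard potentials, \eqref{triA} and \eqref{product} finish the proof. For soft potentials $k_1+k_2\ge2\ksob$. If $k_1\ge\ksob$, use \eqref{triB} and $|\ang v^{-j}G|_{L^\infty}\lesssim\sum_{|\beta'|\le\ksob}|\partial_{\beta'}G|_{-j}$. Otherwise $k_2\ge\ksob$, and we use \eqref{triC}. In both cases at least $\ksob$ derivatives remain for \eqref{product}.
\end{proof}

\section{The coercive inequalities}\label{sec:coer}

From now on functions are real valued.

\subsection{Pointwise estimates and a two-step chain}

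\begin{lemma}\label{lem:chain}
For $f\in\cS$ we have $|f|_{N_0}^2\lesssim\int BM_*M_*'(f'-f)^2+|f|_{\kappa/2}^2$.
\end{lemma}

\begin{proof}
By \eqref{carleman} and \eqref{kernel}, the integral equals $\iint dv\,dz\,\mathcal K(v,z)(f(z)-f(v))^2$, where
\[
\mathcal K(v,v+y)\approx|y|^{-n-2s}\int_{u\perp y,\ |u|\ge|y|}du~|u|^{\kappa+1}M(v+u)M(v+u+y).
\]
Suppose that $d(v,v+y)\le\min\{1,6|y|\}$. Then $|y|\le1$ and $|v\cdot y|\le7|y|$, so the hyperplane $y^\perp$ passes within distance $7$ of $-v$. Hence the set $\{u\perp y:|u|\ge1,\ |u+v|\le9\}$ has $(n-1)$-dimensional measure $\gtrsim1$. On this set $|u|\approx\ang v$ and both Gaussians are $\gtrsim1$. Therefore
\begin{equation}\label{kernelLower}
\mathcal K(v,z)\gtrsim\ang v^{\kappa+1}d(v,z)^{-n-2s}\qquad\text{if }d(v,z)\le\min\{1,6|v-z|\}.
\end{equation}

For $0<r\le1/6$ define
\begin{align*}
G_r&\eqdef\{(v,z):|v-z|\ge r,\ d(v,z)\le6r\},\\
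Z(v,r)&\eqdef\{v+y:2r\le|y|\le3r,\ |v\cdot y|\le r\}.
\end{align*}
Since $n\ge2$, $|Z(v,r)|\approx r^n/\ang v$. If $z\in Z(v,r)$, then $d(v,z)\le4r+\frac92r^2\le5r$. So if also $d(v,\tilde v)\le r$, both $(v,z)$ and $(\tilde v,z)$ lie in $G_r$. Averaging over $z\in Z(v,r)$ gives
\[
(f(\tilde v)-f(v))^2\lesssim A_r(v)+A_r(\tilde v),\qquad
A_r(v)\eqdef\frac{\ang v}{r^n}\int_{(v,z)\in G_r}dz~(f(z)-f(v))^2 .
\]
Integrating over the pairs $(v,\tilde v)$ and using \eqref{volume}, we obtain
\[
\iint_{d(v,\tilde v)\le r}dv\,d\tilde v~\ang v^{\kappa+1}(f(\tilde v)-f(v))^2\lesssim\iint_{G_r}dv\,dz~\ang v^{\kappa+1}(f(z)-f(v))^2 .
\]
Multiply by $r^{-1-n-2s}$ and integrate over $0<r\le1/6$. On the left this produces a factor $\gtrsim d^{-n-2s}\ind_{d\le1/12}$. On the right $r$ ranges over $d/6\le r\le\min\{1/6,|v-z|\}$, which produces a factor $\lesssim d^{-n-2s}\ind_{d\le\min\{1,6|v-z|\}}$. Now apply \eqref{kernelLower} and Lemma \ref{lem:N}(ii).
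\end{proof}

\subsection{The weighted inequalities}

\begin{proof}[Proof of \eqref{garding0} and \eqref{garding}]
By \eqref{linUpper} and density we may take $f\in C_c^\infty$. Let $W=\ang v^p$ and $h=Wf$. Expanding the squares and using the pre-post change of variables, we find
\begin{multline*}
2\int B_\eps M_*f\,\big(M_*W^2f-M_*'(W^2f)'\big)
=\int B_\eps M_*M_*'(h'-h)^2+\int B_\eps(M_*-M_*')^2h^2\\
+\int B_\eps(\mu_*-\mu_*')h^2-\int B_\eps M_*M_*'\,hh'\,\frac{(W'-W)^2}{WW'} .
\end{multline*}
The left side tends to $-2\ang{\Gamma(M,f),W^2f}$ as $\eps\to0$. Call the terms on the right $\mathrm I,\dots,\mathrm{IV}$. The first two increase to the corresponding integrals with $B$, and Lemma \ref{lem:chain} applies to the limit of $\mathrm I$.

In $\mathrm{II}$ keep only the region $|v|\ge10$, $|v_*|\le1$, $3\le|v-v'|\le6$. There $|v_*'|\ge2$, so $(M_*-M_*')^2\gtrsim1$. The integral of $B$ over these $\sigma$ is $\approx\ang v^\kappa$. Thus
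\[
\lim_{\eps\to0}\mathrm{II}\ge c|h|_{\kappa/2}^2-C|h|_{\gamma/2}^2 .
\]

For $\mathrm{III}$, use $|v-v_*'|=c_\theta|v-v_*|$ and \eqref{cov} with the two particles exchanged:
\[
\int_{\R^n}dv_*\int_{\sph}d\sigma~B_\eps(\mu_*'-\mu_*)
=\int_\eps^{\pi/2}d\theta~\mathfrak b\,(c_\theta^{-n-\gamma}-1)\int_{\R^n}dv_*~|v-v_*|^\gamma\mu_* .
\]
This is $O(\ang v^\gamma)$, so $|\mathrm{III}|\lesssim|h|_{\gamma/2}^2$.

For $\mathrm{IV}$, put $y=v'-v=v_*-v_*'$. The mean value theorem gives
\[
\frac{(W'-W)^2}{WW'}\lesssim\ang v^{-2}|y|^2\ang y^C,
\]
while $M_*M_*'\lesssim M_*^{1/2}e^{-|y|^2/16}$. By $2|hh'|\le h^2+(h')^2$, symmetry and \eqref{basicInt}, we get $|\mathrm{IV}|\lesssim|h|_{\kappa/2-1}^2\le|h|_{\gamma/2}^2$.

Together with Lemma \ref{lem:N}(i), these bounds give
\[
-\ang{\Gamma(M,f),W^2f}\ge c|f|_{N_p}^2-C|f|_{p+\gamma/2}^2 .
\]
By \eqref{linUpper}, $|\ang{\Gamma(f,M),W^2f}|\lesssim|f|_{p+\gamma/2}|f|_{N_p}$. So $\ang{Lf,W^2f}$ satisfies the same lower bound with other constants. Finally,
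\[
|f|_{p+\gamma/2}^2\le R^{-2s}|f|_{N_p}^2+C_R|f|_{L^2(B_R)}^2,
\]
and we take $R$ large.
\end{proof}

\subsection{Coercivity away from the null space}

\begin{proof}[Proof of \eqref{gap}]
The upper bound follows from \eqref{linUpper} and $\bP L=L\bP=0$. For the lower bound we use the classical compactness argument. If it fails, there are $f_k\in\cS$ with $\bP f_k=0$, $|f_k|_{N_0}=1$ and $\ang{Lf_k,f_k}\to0$. By Lemma \ref{lem:N} and Rellich's theorem, a subsequence converges to some $f$ weakly in $N_0$, strongly in $L^2_{\rm loc}$, and almost everywhere. Then $\bP f=0$, and $f\neq0$ by \eqref{garding}.

By Fatou's lemma in \eqref{Lform} and by \eqref{carleman}, the function $\varphi=f/M$ satisfies
\[
\varphi(v+y+u)-\varphi(v+y)-\varphi(v+u)+\varphi(v)=0
\]
for almost every $v$, $y$ and $u\perp y$ with $|u|\ge|y|$. Any mollification $\tilde\varphi$ of $\varphi$ satisfies this for all such $v,y,u$. Scaling $y$ and $u$ to zero gives $y\cdot\nabla^2\tilde\varphi(v)u=0$ whenever $y\perp u$. Hence $\nabla^2\tilde\varphi=c(v)I$ for a scalar function $c$. For $j\ne i$ we have $\partial_ic=\partial_j(\partial_i\partial_j\tilde\varphi)=0$, so $c$ is constant. Thus $\tilde\varphi$, and in the limit $\varphi$, lies in the span of $1$, $v_i$ and $|v|^2$. So $f=\bP f=0$, a contradiction.
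\end{proof}

\begin{remark}
This is the only step whose constant is not explicit. An explicit one is obtained, as in \cite{GS}, by combining \eqref{garding} with Mouhot's constructive bound $\ang{Lf,f}\gtrsim|(\bI-\bP)f|_{\gamma/2}^2$ from \cite{Mouhot}.
\end{remark}

\section{Space-time estimates and global existence}\label{sec:global}

We first solve the linear problem
\begin{equation}\label{linear}
\partial_tf+v\cdot\nabla_xf+Lf=S,\qquad f(0)=f_0 .
\end{equation}
Below $L^2_t$ refers to $(0,\infty)$, and $L^2_{\rm loc}$ means $L^2(0,T)$ for every $T<\infty$.

\subsection{The linear equation without derivatives}
Write $u_\pm=\max\{\pm u,0\}$, and note that $\cD(u_\pm)\le\cD u$.

\begin{lemma}[Energy identities]\label{lem:energy}
Suppose that $u\in L^2_{\rm loc}L^2_x(L^2_p\cap N_p)$ and $G\eqdef(\partial_t+v\cdot\nabla_x)u\in L^2_{\rm loc}L^2_xN_p^*$. Then $u\in C([0,\infty);L^2_xL^2_p)$, and in the sense of distributions
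\[
\frac12\frac d{dt}\|u\|_p^2=(G,\ang v^{2p}u),\qquad\frac12\frac d{dt}\|u_-\|_p^2=-(G,\ang v^{2p}u_-).
\]
\end{lemma}

\begin{proof}
Mollify in $(t,x)$ at scale $\delta$, averaging only over later times, and multiply by $\chi(\delta v)$. These operations commute with $\partial_t+v\cdot\nabla_x$. The resulting $u^\delta$ and $G^\delta$ satisfy both identities by the usual chain rule. By Lemma \ref{lem:N}(iv) they converge to $u$ and $G$ in the spaces of the hypothesis. The first identity, applied to $u^\delta-u^{\delta'}$, shows that $u^\delta$ is Cauchy in $C([0,T];L^2_xL^2_p)$. The functions $(u^\delta)_-$ are bounded in $L^2_{\rm loc}L^2_xN_p$, so they converge weakly there to $u_-$. Both identities therefore pass to the limit.
\end{proof}

\begin{lemma}\label{lem:L2}
Let $p\in\R$, $f_0\in L^2_xL^2_p$ and $S\in L^2_{\rm loc}L^2_xN_p^*$. Then \eqref{linear} has a unique solution in $L^2_{\rm loc}L^2_x(L^2_p\cap N_p)$. It is continuous with values in $L^2_xL^2_p$, and uniformly in $T$,
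\begin{equation}\label{weightedEnergy}
\sup_{[0,T]}\|f\|_p^2+\int_0^Tdt\,\|f\|_{N_p}^2\lesssim\|f_0\|_p^2+\int_0^Tdt\,\big(\|S\|_{N_p^*}^2+\|f\|_{L^2(B_R)}^2\big).
\end{equation}
\end{lemma}

\begin{proof}
Lemma \ref{lem:energy} and \eqref{garding} give continuity and \eqref{weightedEnergy}. Gronwall's inequality then gives uniqueness, and a bound on each $[0,T]$ in terms of the data. For existence, use Galerkin's method in $L^2_xL^2_p$ with a sequence whose span is dense in $C_c^\infty(\T^n\times\R^n)$. The transport term is skew-symmetric, so the approximations obey the same bound. Any weak limit solves \eqref{linear}.
\end{proof}

The next lemma takes the place of the macroscopic equations.

\begin{lemma}\label{lem:hypo}
Let $p=0$ in Lemma \ref{lem:L2}. If $\bP S=0$ and $f_0$ satisfies \eqref{conservation}, then $f(t)$ satisfies \eqref{conservation} for all $t$, and
\[
\int_0^\infty dt\,\|f\|_{N_0}^2\lesssim\|f_0\|_0^2+\int_0^\infty dt\,\|S\|_{N_0^*}^2 .
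\]
\end{lemma}

\begin{proof}
Apply $\bP$ to \eqref{linear} and integrate in $x$ to see that $\int dx\,\bP f=0$ for all $t$. By \eqref{gap} and $\bP S=0$,
\begin{equation}\label{micro}
\frac d{dt}\|f\|_0^2+c\|(\bI-\bP)f\|_{N_0}^2\le C\|S\|_{N_0^*}^2 .
\end{equation}
Let $\Pi$ be the orthogonal projection in $v$ onto the functions $QM$, where $Q$ is a polynomial of degree at most $3$. Define
\[
\cJ\eqdef\sum_{i=1}^n\partial_{x_i}(-\Delta_x)^{-1}\,\Pi\,\partial_{v_i}\Pi,
\]
with $\cJ=0$ on functions independent of $x$. Each summand is a product of two commuting, bounded, skew-symmetric operators. So $\cJ$ is bounded and symmetric on $L^2_{x,v}$. Since $\Pi$ has finite rank and range in $\cS$,
\begin{equation}\label{Jbound}
\|\cJ h\|_{N_0}+\|v\cdot\nabla_x\cJ h\|_{N_0^*}\lesssim\|h\|_{N_0}.
\end{equation}
Testing each Fourier mode in $x$ of \eqref{linear} against the range of $\Pi$ and summing, we get
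\begin{equation}\label{interaction}
\frac12\frac d{dt}(\cJ f,f)=(f,v\cdot\nabla_x\cJ f)+(S-L(\bI-\bP)f,\cJ f).
\end{equation}

Let $u=\bP f$. Both $u$ and $\partial_{v_i}u$ lie in the range of $\Pi$. So on the Fourier coefficient $\hat u(k,\cdot)$, $k\ne0$, the operator $v\cdot\nabla_x\cJ$ acts as $-(e\cdot v)(e\cdot\nabla_v)$, where $e=k/|k|$. An integration by parts gives
\[
-\operatorname{Re}\int_{\R^n}dv~\overline{\hat u}\,(e\cdot v)(e\cdot\nabla_v)\hat u=\frac12\int_{\R^n}dv~|\hat u|^2 .
\]
As $\hat u(0,\cdot)=0$, we conclude that $(u,v\cdot\nabla_x\cJ u)=\frac12\|u\|_0^2\approx\|u\|_{N_0}^2$. Every other term in \eqref{interaction} contains $S$ or $(\bI-\bP)f$. By \eqref{Jbound} and Young's inequality,
\[
\frac d{dt}(\cJ f,f)\ge c\|\bP f\|_{N_0}^2-C\|(\bI-\bP)f\|_{N_0}^2-C\|S\|_{N_0^*}^2 .
\]
Subtract a small multiple $\eta$ of this from \eqref{micro} and integrate in time. The lemma follows, because $\|f\|_0^2-\eta(\cJ f,f)\approx\|f\|_0^2$.
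\end{proof}

\subsection{Derivatives and weights}
Let $\cY_\ell$ be the Banach space of bounded continuous maps $[0,\infty)\to\cH_\ell$ that belong to $L^2_t\cN_\ell$, with norm
\[
\|f\|_{\cY_\ell}^2\eqdef\sup_{t\ge0}\|f\|_{\cH_\ell}^2+\int_0^\infty dt\,\|f\|_{\cN_\ell}^2 .
\]

\begin{proposition}\label{prop:linear}
Let $\ell\ge0$. Suppose that $f_0\in\cH_\ell$ satisfies \eqref{conservation}, and that $S\in L^2_t\cN_\ell^*$ satisfies $\bP S=0$. Then the solution of \eqref{linear} lies in $\cY_\ell$, and
\[
\|f\|_{\cY_\ell}\lesssim A\eqdef\|f_0\|_{\cH_\ell}+\|S\|_{L^2_t\cN_\ell^*}.
\]
\end{proposition}

\begin{proof}
For $(\alpha,\beta)\in\cM$ put
\[
S_{\alpha,\beta}\eqdef\partial^\alpha_\beta S-\sum_{i=1}^n\beta_i\,\partial^{\alpha+e_i}_{\beta-e_i}f-[\partial_\beta,L]\partial^\alpha f .
\]
We prove two assertions by induction on $|\beta|$. First, $\partial^\alpha_\beta f$ is the solution given by Lemma \ref{lem:L2} with $p=p_\beta$, datum $\partial^\alpha_\beta f_0$ and source $S_{\alpha,\beta}$. Second, the left side of \eqref{weightedEnergy} for this solution is $O(A^2)$.

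Let $\beta=0$. The first assertion follows from uniqueness, applied to each Fourier mode in $x$. Since $p_0=\lambda\ell\ge0$, Lemma \ref{lem:hypo} applies and gives
\begin{equation}\label{xOnly}
\|\partial^\alpha f\|_{L^2_tL^2_xN_0}\lesssim A,\qquad|\alpha|\le K .
\end{equation}
This bounds the last term in \eqref{weightedEnergy}, and the second assertion follows.

Now let $|\beta|\ge1$ and $p=p_\beta$. Since $\lambda+\kappa\ge0$, \eqref{trivialEmb} gives
\begin{equation}\label{transportGain}
|h|_{N_p^*}\le|h|_{p-\kappa/2}\le|h|_{N_{p+\lambda}},\qquad p+\lambda=p_{\beta-e_i}.
\end{equation}
By \eqref{leibniz}, $[\partial_\beta,L]\partial^\alpha f$ is a linear combination of terms $\Gamma_\psi(\phi,\partial^\alpha_{\beta'}f)$ and $\Gamma_\psi(\partial^\alpha_{\beta'}f,\phi)$ with $\phi,\psi\in\cS$ and $\beta'<\beta$. So \eqref{transportGain}, \eqref{linUpper} and the induction hypothesis bound every term of $S_{\alpha,\beta}$ by $CA$ in $L^2_tL^2_xN_p^*$.

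To justify differentiating the equation, choose $i$ with $\beta_i\ge1$ and let $u=\partial^\alpha_{\beta-e_i}f$. Let $\tau h(v)=h(v+\delta e_i)$ and $D=(\tau-I)/\delta$, where $0<\delta\le1$. Then $Du$ solves \eqref{linear} with source
\[
DS_{\alpha,\beta-e_i}-\tau\partial_{x_i}u-[D,L]u .
\]
We check that this is bounded in $L^2_tL^2_xN_p^*$ uniformly in $\delta$, using Lemma \ref{lem:N}(ii) for the translations. The first term is an average of translates of $\partial_{v_i}S_{\alpha,\beta-e_i}$, which consists of terms of the kinds just estimated. The second is covered by \eqref{transportGain}. The third is a combination of terms $\Gamma_\psi(\phi,\tau u)$ and $\Gamma_\psi(\tau u,\phi)$ with $\phi,\psi\in\{M,\tau M,DM\}$, so \eqref{linUpper} applies. By \eqref{weightedEnergy} and Gronwall's inequality, $Du$ is bounded in $L^2_{\rm loc}L^2_x(L^2_p\cap N_p)$. Letting $\delta\to0$ shows that $\partial^\alpha_\beta f$ lies in this space, and the first assertion follows from \eqref{leibniz}.

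Finally, interpolate the $L^2$ norm of $\chi(v/R)\partial_\beta h$ between $H^s$ and $H^{-|\beta|}$. By Lemma \ref{lem:N}, for every $\eta>0$,
\[
|\partial_\beta h|_{L^2(B_R)}\le\eta|\partial_\beta h|_{N_p}+C_\eta|h|_{N_0}.
\]
Use this with $h=\partial^\alpha f$ in \eqref{weightedEnergy}. Absorbing the first term and applying \eqref{xOnly} to the second proves the second assertion.
\end{proof}

\subsection{Global existence}
We now prove Theorems \ref{thm:hard} and \ref{thm:soft} together. Choose $\delta>0$ with $\delta\|f_0\|_{\cH_\ell}\le\eta_0$, and give $\cY_\ell$ the equivalent norm
\[
\tn g\eqdef\|g\|_{\cY_0}+\delta\|g\|_{\cY_\ell}.
\]
For $g\in\cY_\ell$ let $\Phi(g)$ solve \eqref{linear} with $S=\Gamma(g,g)$; recall that $\bP S=0$. Apply Proposition \ref{prop:linear} and Lemma \ref{lem:nonlin} with the weights $0$ and $\ell$. With $C_0$ independent of $\delta$, we get
\begin{align*}
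\tn{\Phi(g)}&\le2C_0\eta_0+C_0\tn g^2,\\
\tn{\Phi(g)-\Phi(h)}&\le C_0\big(\tn g+\tn h\big)\tn{g-h}.
\end{align*}
If $16C_0^2\eta_0\le1$, then $\Phi$ is a contraction of the ball $\tn g\le4C_0\eta_0$. Its fixed point $f\in\cY_\ell$ solves \eqref{Boltz}, satisfies \eqref{conservation} at all times, and obeys
\begin{equation}\label{small}
\sup_{t\ge0}\|f(t)\|_{\cH_0}\le4C_0\eta_0 .
\end{equation}

\subsection{Uniqueness and positivity}
Both follow from one inequality. Fix $t$, and suppose that $|g|\le|f(t)|$ pointwise, $h\in\cN_0$ and $u\in L^2_x(L^2_0\cap N_0)$. We claim that, if $\eta_0$ is small,
\begin{equation}\label{stability}
\big(\Gamma(M+g,u)+\Gamma(u,M+h),u\big)\le C\big(1+\|h\|_{\cN_0}^2\big)\|u\|_0^2 .
\end{equation}
We use Theorem \ref{thm:tri} with $p=m=0$ and $j=\lambda K$. By \eqref{small} and Sobolev's embedding, $\sup_x|g|_0\lesssim\eta_0$. In the soft case $K\ge2\ksob$, so also $\sup_{x,v}\ang v^{-j}|g|\lesssim\eta_0$. Hence \eqref{triA} or \eqref{triB} gives
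\[
|(\Gamma(g,u),u)|\lesssim\eta_0\|u\|_{N_0}^2 .
\]
Likewise \eqref{triA} or \eqref{triC}, with Sobolev's embedding in $x$, gives
\[
|(\Gamma(u,M+h),u)|\lesssim(1+\|h\|_{\cN_0})\,\|u\|_0\,\|u\|_{N_0}.
\]
Now \eqref{stability} follows from \eqref{garding0} and Young's inequality.

Let $\tilde f$ be any solution in the class \eqref{class} with datum $f_0$; it need not be small. The difference $u=\tilde f-f$ satisfies
\[
\partial_tu+v\cdot\nabla_xu=\Gamma(M+f,u)+\Gamma(u,M+\tilde f).
\]
Since $\|\tilde f\|_{\cN_0}^2$ is integrable in time, Lemma \ref{lem:energy}, \eqref{stability} and Gronwall's inequality give $u=0$.

For positivity let $\phi=M+f=F/M$ and $u=\phi_-$. Then $\phi_+=M+g$, where $g=\max\{f,-M\}$ satisfies $|g|\le|f|$. By bilinearity,
\[
-\Gamma(\phi,\phi)=-\Gamma(\phi_+,\phi_+)+\Gamma(M+g,u)+\Gamma(u,M+f).
\]
Since $\phi_+u=0$, the last assertion of Theorem \ref{thm:tri} shows that, for almost every $(t,x)$,
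\[
\ang{\Gamma(\phi_+,\phi_+),u}=\lim_{\eps\to0}\int B_\eps\,(\phi_+)_*\,\phi_+\,M_*'\,u'\ge0 .
\]
By \eqref{Boltz}, the second identity of Lemma \ref{lem:energy}, and \eqref{stability},
\[
\frac12\frac d{dt}\|u\|_0^2=-(\Gamma(\phi,\phi),u)\le C\big(1+\|f\|_{\cN_0}^2\big)\|u\|_0^2 .
\]
If $\mu+Mf_0\ge0$, then $u(0)=0$. Hence $u=0$ for all time, that is, $F\ge0$.

\subsection{Rapid decay}
Let $E_\ell(t)=\|f(t)\|_{\cH_\ell}^2$. Apply Proposition \ref{prop:linear} from an arbitrary initial time $t_0\ge0$, with $S=\Gamma(f,f)$. By Lemma \ref{lem:nonlin} and \eqref{small}, the source can be absorbed when $\eta_0$ is small. This leaves
\begin{equation}\label{integrated}
\sup_{t\ge t_0}E_\ell(t)+\int_{t_0}^\infty dt\,\|f\|_{\cN_\ell}^2\le C_1E_\ell(t_0).
\end{equation}

For hard potentials $E_\ell\le\|f\|_{\cN_\ell}^2$, so
\[
T\,E_\ell(t_0+T)\le C_1\int_{t_0}^{t_0+T}dt~E_\ell\le C_1^2E_\ell(t_0).
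\]
Thus $E_\ell$ is at least halved over every time interval of length $2C_1^2$. With \eqref{integrated} this gives exponential decay, and Theorem \ref{thm:hard} is proved.

For soft potentials $\lambda=-\kappa$, so $E_{\ell-1/2}\le\|f\|_{\cN_\ell}^2$. The case $m=0$ is \eqref{integrated}, so let $m>0$ and $f_0\neq0$. By existence and uniqueness with the weight $\ell+m$, \eqref{integrated} also holds with that weight. Put $\varrho=1+\frac1{2m}$. H\"older's inequality gives
\[
E_\ell^{\varrho}\le E_{\ell-1/2}\,E_{\ell+m}^{1/(2m)}\lesssim\|f\|_{\cN_\ell}^2\,E_{\ell+m}(0)^{1/(2m)} .
\]
By \eqref{integrated}, the function $y(t)=E_\ell(t)/E_{\ell+m}(0)$ is bounded and satisfies
\[
t\,y(2t)^\varrho\lesssim\int_t^{2t}dt'~y(t')^\varrho\lesssim y(t).
\]
For $z(t)=t^{2m}y(t)$ this reads $z(2t)^\varrho\le C_2z(t)$. Let $Z=\max\{C_2^{2m},\sup_{[0,1]}z\}$. Then $z(t)\le Z$ implies $z(2t)\le Z$, so $z\le Z$ on $[0,\infty)$. Therefore $E_\ell(t)\lesssim(1+t)^{-2m}E_{\ell+m}(0)$, which completes the proof of Theorem \ref{thm:soft}. \qed

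\end{document}
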